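\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\Lr}{\mathcal{L}}

\title{Escalation with Overdose Control (EWOC) under an Arbitrary Dose-Toxicity Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Escalation with overdose control (EWOC) treats each patient of a cancer phase I trial at the $\alpha$-quantile of the posterior distribution of the maximum tolerated dose (MTD). The design is known to be consistent in probability under a correctly specified one-parameter model. Trials, however, are run with a two-parameter model, and that model may be wrong. We prove that two-parameter EWOC converges almost surely to the MTD for every true dose-toxicity curve that crosses the target probability once, inside the dose range. No smoothness, monotonicity or bound on the slope is needed. If the curve has a positive derivative at the MTD, the doses are asymptotically normal with the efficient variance, and the frequentist probability of overdosing a patient tends to exactly $\alpha$. For increasing curves, no design that controls this probability locally uniformly underdoses less in the limit. We also obtain the limit laws of the number of toxicities and of the proportion of patients overdosed.
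\end{abstract}

\section{Introduction}

A cancer phase I trial looks for the dose $\gamma_0$ at which a prescribed proportion $\theta$ of patients have a dose-limiting toxicity (DLT). This is the maximum tolerated dose (MTD). Patients enter one after another, and a good design brings their doses close to $\gamma_0$ while seldom exceeding it. Babb, Rogatko and Zacks \cite{BRZ} proposed escalation with overdose control (EWOC) for this purpose. It gives each patient the dose whose posterior probability of exceeding the MTD equals a feasibility bound $\alpha$.

Tighiouart and Rogatko \cite{TR} reviewed the large sample theory of EWOC. Their Theorem 2.1, due to Zacks, Rogatko and Babb \cite{ZRB}, states that the doses converge to the MTD in probability. It assumes a correctly specified one-parameter model, a uniform prior on a compact interval and several regularity conditions. The same review reports that the clinicians its authors worked with never chose that model. They chose the two-parameter logistic model, for which we know of no consistency theorem at a given true curve, even a logistic one. The difficulty is that doses which converge carry almost no information about the slope.

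Several results bear on this problem. Hu \cite{Hu} proved consistency of Bayes estimators in correctly specified sequential designs. Chen, Hu and Ying \cite{CHY} did so for quasi-likelihood estimators, under an eigenvalue condition that fails for EWOC by Theorem \ref{limit} below. Lee \cite{Lee} recently proved posterior consistency for a tree-based version of EWOC, assuming that the allocation remains informative. Shen and O'Quigley \cite{SO} allowed a restricted amount of misspecification in the one-parameter continual reassessment method. The closest work concerns frequentist recursions, whose relation to dose finding was reviewed by Cheung \cite{Ch10}. Lai and Robbins \cite{LR79,LR81} made stochastic approximation efficient by using a truncated slope estimate, and they showed in \cite{LR82} that untruncated iterated least squares can converge to the wrong point. Ying and Wu \cite{YW} proved consistency and asymptotic normality of the maximum likelihood recursions of Wu \cite{Wu} for location models. They obtained robustness to misspecification by truncation, and also gave results for location-scale models.

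In this article, we study two-parameter EWOC on a continuous dose range, with no truncation and no forced exploration. Section \ref{sec2} describes the design and shows that it is strongly consistent whether or not the model is correct. Section \ref{sec3} gives its limit distributions and an optimality property, and applies them to a published trial. Section \ref{sec4} discusses what remains open. The proofs are in the Appendix.

\section{Escalation with Overdose Control}\label{sec2}

Rescale the dose range to $[0,1]$. Patient $n$ receives dose $x_n$ and has DLT indicator $Y_n$. Given the past, $Y_n=1$ with probability $p(x_n)$, where $p:[0,1]\to[0,1]$ is an unknown measurable function. Probabilities $P$ refer to this true curve. We write $v=\theta(1-\theta)$, $\Phi$ for the standard normal c.d.f., and $z_\alpha=\Phi^{-1}(\alpha)$.

\subsection{Two-Parameter Model}

The design is computed from a working model, in which the probability of DLT at dose $x$ is
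\begin{equation}\label{model}
F\bigl(\lambda+\beta(x-\gamma)\bigr),\qquad \lambda=F^{-1}(\theta),\quad \beta>0,\quad 0<\gamma<1 .
\end{equation}
Here $F$ is a c.d.f. and $\gamma$ is the MTD of the model. As in \cite{BRZ,TR}, the prior density $h$ is placed on $\gamma$ and on $\rho_0=F(\lambda-\beta\gamma)\in(0,\theta)$, the probability of DLT at the lowest dose. Let $\Pi_n$ be the posterior after $n$ patients and $E_n$ its expectation. Let $q_n$ and $\Pi_n^{-1}$ be the posterior density and quantile function of $\gamma$. We assume the following.
\begin{enumerate}
\item[(A1)] $F$ has a positive, log-concave, twice continuously differentiable density $f$, and $\log F$ and $\log(1-F)$ have negative second derivatives at $\lambda$.
\item[(A2)] $h(\rho_0,\gamma)=k(\rho_0,\gamma)\,\rho_0^{s_1}(\theta-\rho_0)^{s_2}\gamma^{s_3}(1-\gamma)^{s_4}$, where all $s_j\ge0$ and $k$ is continuous and positive on $[0,\theta]\times[0,1]$.
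\item[(A3)] $x_1=0$, each dose is a function of the earlier data, and for some fixed $0<\alpha<1$, almost surely $x_{n+1}=\Pi_n^{-1}(\alpha)$ for all large $n$.
\end{enumerate}
These conditions concern only the choices made by the statistician. The logistic, probit and complementary log-log links satisfy (A1). The uniform prior of \cite{BRZ} satisfies (A2), as do bounded beta priors and many correlated priors. Under such priors the slope ranges over all of $(0,\infty)$. Condition (A3) allows a run-in phase, and a feasibility bound that is raised in steps to a final value, as in \cite[Section 2.4]{TR}.

\subsection{Coherence of EWOC}

A design is coherent in the sense of Cheung \cite{Ch05} if it never escalates just after a DLT and never de-escalates just after a response without DLT. Coherence of EWOC with fixed $\alpha$ was established by Tighiouart and Rogatko \cite{TR} and by Bartroff and Lai \cite{BL}. We need a quantitative form of it.

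Let $x=\Pi_n^{-1}(\alpha)$, and let $x^{(y)}$ be the new $\alpha$-quantile if response $y$ is observed at $x$. Put
\[
D=\frac{F(\lambda+\beta(x-\gamma))-\theta}{v},\qquad A_n=E_n\bigl[\{I(\gamma\le x)-\alpha\}D\bigr].
\]
Since $D$ has the sign of $x-\gamma$, we have $A_n>0$. The likelihood of $y$ is proportional to $1+(y-\theta)D$. The expectation $E_n[\{I(\gamma\le t)-\alpha\}\{1+(y-\theta)D\}]$ therefore equals $0$ at $t=x^{(y)}$, and it equals $(y-\theta)A_n$ at $t=x$. Subtraction gives
\begin{equation}\label{step}
\int_x^{x^{(y)}}q_n(t)\,E_n[1+(y-\theta)D\mid\gamma=t]\,dt=-(y-\theta)A_n .
\end{equation}
In particular $x^{(1)}<x<x^{(0)}$, which is coherence.

\subsection{Convergence to the MTD}

Our only assumption on the true curve is the crossing condition that Blum \cite{Blum} used for stochastic approximation.
\begin{enumerate}
\item[(A4)] There is $\gamma_0\in(0,1)$ such that, for all small $\varepsilon>0$,
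\[
\sup_{x\le\gamma_0-\varepsilon}p(x)<\theta<\inf_{x\ge\gamma_0+\varepsilon}p(x).
\]
\end{enumerate}

\begin{theorem}\label{cons}
Under (A1)--(A4), $x_n\to\gamma_0$ almost surely.
\end{theorem}

The curve may jump, be infinitely flat at $\gamma_0$, take the values $0$ and $1$, or fail to be monotone. Every strictly increasing curve with an interior MTD is covered, including those of the one-parameter model of \cite{ZRB,TR}.

In that model every dose identifies the parameter, so the posterior concentrates however the doses are chosen. Here the proof must use the allocation rule. We first show that the rule prevents any curve (\ref{model}) from fitting the data much better than the constant $\theta$. This forces most doses to be near $\gamma_0$. The comparison with a constant forecast is in the spirit of the defensive forecasting of Vovk, Takemura and Shafer \cite{VTS}. We then show from (\ref{step}) that, away from $\gamma_0$, EWOC moves like a Robbins--Monro recursion with small gain, which rules out late excursions.

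\section{Frequentist Overdose Control}\label{sec3}

The guarantee built into EWOC is a posterior probability under the working model. We now show that it holds asymptotically in repeated sampling from the true curve.

\subsection{Limit Distributions}

\begin{theorem}\label{limit}
Assume (A1)--(A4), and let $p$ be differentiable at $\gamma_0$ with $p'(\gamma_0)>0$. Put $\sigma=\sqrt v/p'(\gamma_0)$. Then:
\begin{enumerate}
\item For each $0<\nu<1$, $\sqrt n\,\{\Pi_n^{-1}(\nu)-\gamma_0\}\xrightarrow{d}N(\sigma z_\nu,\sigma^2)$. In particular,
\[
\sqrt n\,(x_n-\gamma_0)\xrightarrow{d}N(\sigma z_\alpha,\sigma^2)\qquad\text{and}\qquad P(x_n>\gamma_0)\to\alpha .
\]
\item $(\log n)^{-1}\sum_{i\le n}(x_i-\gamma_0)^2\to\sigma^2(1+z_\alpha^2)$ almost surely.
\item $(nv)^{-1/2}\bigl(\sum_{i\le n}Y_i-n\theta\bigr)\xrightarrow{d}N(2z_\alpha,1)$.
\item $n^{-1}\sum_{i\le n}I(x_i>\gamma_0)\xrightarrow{d}\int_0^1I\{\mathbb B(t)<z_\alpha\sqrt t\}\,dt$, where $\mathbb B$ is a standard Brownian motion.
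\end{enumerate}
\end{theorem}

None of the limits depends on the link or the prior. By part 1, credible intervals between fixed posterior quantiles have their nominal coverage in the limit. The posterior median attains the variance $\sigma^2/n$ of the stochastic approximation scheme tuned with the true slope \cite{LR79}. For $\alpha=1/2$, the constant in part 2 is also the one attained by that scheme. The price of overdose control is the factor $1+z_\alpha^2$.

\subsection{Optimal Feasible Sequences}

Zacks, Rogatko and Babb \cite{ZRB} showed that EWOC minimizes the expected underdose among Bayesian-feasible sequences. There is a frequentist counterpart. Let $p$ be as in Theorem \ref{limit}, and also continuous and strictly increasing with $0<p<1$ on $[0,1]$. For real $\delta$ and large $n$, the curve
\[
p_{n,\delta}=p+\frac{\delta}{\sigma\sqrt n}\sqrt{p(1-p)}
\]
is continuous and strictly increasing, and its MTD is $\gamma_{n,\delta}=\gamma_0-\{\delta+o(1)\}/\sqrt n$. Write $P_{n,\delta}$ for probability under this curve.

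\begin{defn}
A sequential design $\{x_n'\}$ is asymptotically feasible at level $1-\alpha$ if $\limsup_nP_{n,\delta}(x'_{n+1}>\gamma_{n,\delta})\le\alpha$ for every $\delta$.
\end{defn}

\begin{theorem}\label{opt}
For such $p$, and under (A1)--(A3), EWOC is asymptotically feasible at level $1-\alpha$. Every design $\{x_n'\}$ with this property satisfies, for all $t>0$,
\[
\liminf_nP\{\sqrt n(\gamma_0-x'_{n+1})>t\}\ \ge\ \Phi(-z_\alpha-t/\sigma)=\lim_nP\{\sqrt n(\gamma_0-x_{n+1})>t\}.
\]
\end{theorem}

Thus EWOC has the stochastically smallest limiting underdose. The competing designs need not be Bayesian or consistent. The lower bound is a standard likelihood ratio argument, and Yu, Banerjee and Ritov \cite{YBR} give a related convolution theorem for root finding. What is new is that EWOC attains the bound.

\subsection{Example}

The R115777 trial described in \cite[Section 2.5]{TR} used the logistic link, $\theta=1/3$, a uniform prior on $[0,1/3]\times[60,600]$, and a feasibility bound raised from $0.3$ to $0.5$. This design satisfies (A1)--(A3) with $\alpha=1/2$. If it is continued, its doses converge to the MTD under any curve satisfying (A4).

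Suppose also that $p'(\gamma_0)>0$. The limit in part 4 of Theorem \ref{limit} is then the arcsine law. Each late patient is overdosed with probability about $1/2$, but the proportion overdosed within one trial does not settle at $1/2$. It exceeds $0.9$ with limiting probability $(2/\pi)\arcsin\sqrt{0.1}\approx0.20$. Had the bound stayed at $0.3$, the number of DLTs would be centered near $n/3-0.49\sqrt n$ rather than $n/3$, and the cumulative squared dosing error would be asymptotically $1.275$ times as large.

\section{Discussion}\label{sec4}

We have shown that consistency and limiting overdose control of two-parameter EWOC do not depend on the working model being right. The second parameter makes this calibration possible. The small fluctuations of the doses are just enough for the posterior to learn the true slope at the MTD. Their sum of squares grows only like $\log n$, so the limits may be approached slowly. They do not replace a simulation of operating characteristics for a trial of thirty patients.

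A continuous dose range is essential. Azriel, Mandel and Rinott \cite{AMR} proved that, on a finite set of levels, no design assigns doses that converge almost surely to the MTD under every increasing curve. We have not treated an MTD at or beyond the ends of the range, unbounded prior densities, or priors that give the MTD unbounded support. Nor have we treated the design with baseline covariates of \cite[Section 3]{TR}, since the counting argument in Lemma \ref{growth} uses the fact that dose is the only regressor.

\appendix
\section{Appendix}

\subsection{Preliminaries}

Most arguments are carried out on a fixed sample path, outside a null set. The positive constants $c,C$ may change from line to line. They may depend on the path and on fixed quantities such as $\varepsilon$, but not on $n$. We use the martingale strong law \cite[Chapter 2]{HH} in the following form. A martingale with bounded increments and predictable quadratic variation $G_n$ is almost surely $O(1+G_n^{0.51})$, and it converges if $G_n$ stays bounded.

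Put $r=\beta\gamma$. The point $\xi=(r,\beta)$ ranges over the cone $\Xi=\{0<r<\beta\}$, and $\eta_\xi(x)=\beta(x-\gamma)=\beta x-r$ is linear in $\xi$. Define
\begin{gather*}
l(\eta,1)=\log\frac{F(\lambda+\eta)}{\theta},\qquad l(\eta,0)=\log\frac{1-F(\lambda+\eta)}{1-\theta},\qquad \ell_n(\xi)=\sum_{i\le n}l(\eta_\xi(x_i),Y_i),\\
g(r)=F(\lambda-r)^{s_1}\{\theta-F(\lambda-r)\}^{s_2}f(\lambda-r),\qquad H_n=\ell_n+\log g(r),\\
\omega(\gamma)=\gamma^{s_3+1}(1-\gamma)^{s_4},\qquad w(\beta,\gamma)=k(\rho_0,\gamma)\,\omega(\gamma).
\end{gather*}
The posterior density of $(\beta,\gamma)$ is $e^{H_n}w/Z_n$, where $Z_n$ is the normalizing constant. We write $H_n(\beta,\gamma)$ for the value at the point with slope $\beta$ and MTD $\gamma$, and similarly for $\ell_n$. Let
\[
M_n=\sup_\Xi H_n,\qquad \tilde q_n(\gamma)=Z_n^{-1}\int_0^\infty e^{H_n(\beta,\gamma)}\,d\beta ,
\]
so that $c\,\omega\tilde q_n\le q_n\le C\omega\tilde q_n$.

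Since $f$ is log-concave, so are $F$, $1-F$ and $g$. Hence $H_n$ is concave in $\xi$. The function $g(r)/r^{s_2}$ has a positive limit at $0$. We have $l\le C$ and $l(0,y)=0$, and $\partial_\eta^2l\le-c$ on some interval $|\eta|\le\eta_0$. With $\kappa=f(\lambda)$, $\iota=\kappa^2/v$ and a constant $\kappa'$, on bounded sets of $\eta$,
\begin{equation}\label{taylor}
\partial_\eta l(\eta,y)=(\kappa/v)(y-\theta)+\{\kappa'(y-\theta)-\iota\}\eta+O(\eta^2).
\end{equation}
The functions $\log g$ and $l(\cdot,0)$ are concave and tend to $-\infty$ at $+\infty$, and $F$ has exponential tails. It follows that
\begin{gather}
\log g(r)\le C-cr,\qquad l(\eta,0)\le C-c\eta^+,\label{tail1}\\
\log g(r)-\log g(r/2)\le C-cr,\qquad l(\eta,0)-l(\eta/2,0)\le C-c\eta^+,\label{tail2}\\
l(\eta,y)-l(\eta/2,y)\le Ce^{-c|\eta|}.\label{tail3}
\end{gather}
Finally, let $u_i=x_i-\gamma_0$, $m_i=p(x_i)-\theta$ and $Q_n=\sum_{i\le n}u_i^2$. Note that $Q_n\ge\gamma_0^2$.

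\begin{lemma}\label{nontox}
Almost surely there is an index $\tau$ with $x_\tau>0$ and $Y_\tau=0$.
\end{lemma}

\begin{proof}
Suppose not. All late patients then have DLT, and by coherence $x_n$ eventually decreases to a limit $x^*<1$. Suppose $x^*>0$. For fixed $r$ we have $\eta_\xi(x)=r(x/\gamma-1)$, so the likelihood is nonincreasing in $\gamma$. Up to bounded factors, $q_n$ is therefore $\gamma^{s_3}(1-\gamma)^{s_4}$ times a nonincreasing function, and so $q_n\le C$ on $[x^*,1)$. Hence, for some $\delta>0$, $\Pi_n(\gamma\ge x^*+\delta)\ge(1-\alpha)/2$ for all large $n$.

But each late patient contributes a likelihood factor at most $\theta$ on $\{\gamma\ge x^*+\delta\}$, and at least $F(\lambda+1)>\theta$ on $\{\gamma\le x^*/2,\ r\ge1\}$. The first set must then have vanishing posterior probability, a contradiction. So $x^*=0$, and all late patients have DLT at doses where $p\le\theta$. This event has probability zero.
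\end{proof}

Since $r+\eta_\xi(x_\tau)^+\ge\beta x_\tau$, (\ref{tail1}) gives
\begin{equation}\label{slopetail}
H_n\le Cn-c\beta\qquad(n\ge\tau).
\end{equation}

\begin{lemma}\label{region}
There is a constant $K$ such that the convex set $\Lr_n=\{\xi\in\Xi:H_n(\xi)\ge M_n-K\log n\}$ satisfies $\Pi_n(\Lr_n)\ge1-1/n$ for large $n$. Moreover, for large $n$,
\[
M_n\ge-C\log n,\qquad Z_n\ge n^{-C}e^{M_n},\qquad \tilde q_n\le n^C,\qquad \beta\le Cn\ \text{ on }\Lr_n .
\]
\end{lemma}

\begin{proof}
Taking $(\beta,\gamma)=(1/n,1/2)$ gives the bound on $M_n$. With (\ref{slopetail}), this gives $\beta\le Cn$ on $\Lr_n$ for any fixed $K$.

Choose $\hat\xi$ with $H_n(\hat\xi)\ge M_n-1$, and fix a closed disc $\mathcal D\subset\Xi$. We have $H_n\ge-Cn$ on $\mathcal D$ and $M_n\le Cn$. By concavity, $H_n\ge M_n-C$ on the disc $(1-1/n)\hat\xi+\mathcal D/n$. On this disc $r\ge c/n$, $\beta-r\ge c/n$ and $\beta\le Cn$, so $w/\beta\ge n^{-C}$. Since $d\beta\,d\gamma=d\beta\,dr/\beta$, the bound on $Z_n$ follows.

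By (\ref{slopetail}), $\int_{C'n}^\infty e^{H_n}d\beta\le e^{-n}$ for a suitable $C'$. This gives the bound on $\tilde q_n$. It also shows that $\int_{\Lr_n^c}e^{H_n}w\le Cn^{1-K}e^{M_n}+Ce^{-n}$, which is at most $Z_n/n$ if $K$ is large.
\end{proof}

\subsection{Growth of the Likelihood}

The next lemma is a counting argument of the kind used for the eluder dimension by Russo and Van Roy \cite{RVR}.

\begin{lemma}\label{count}
Let $y_1,\dots,y_k\in[0,1]$, and let $\Delta_1,\dots,\Delta_k$ be affine functions with slopes at most $L$ in absolute value. Suppose that, for each $j$, $|\Delta_j(y_j)|\ge\delta$ and fewer than $m$ indices $i<j$ have $|\Delta_j(y_i)|\ge\delta/4$. Then $k\le Cm\log(2+L/\delta)$ for an absolute constant $C$.
\end{lemma}

\begin{proof}
Color the indices in order with $\lceil m\rceil$ colors, giving $j$ a color not used by those exceptional $i<j$. Suppose that $j$ is not the first of its color. The slope $s$ of $\Delta_j$ is then nonzero. The earlier points of that color lie in an interval of length $\delta/(2|s|)$, whose distance from $y_j$ is at least $3\delta/(4|s|)$. So the diameter of a color class is at least $3\delta/(4L)$ once it has two points, and it at least doubles with each further point. It cannot exceed $1$.
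\end{proof}

\begin{lemma}\label{growth}
$M_N=O(N^{5/6}\log^3N)$.
\end{lemma}

\begin{proof}
Consider times $n_0\le n<N$, where $n_0$ is large and fixed. By Lemma \ref{region} and (A3), $\Lr_n$ contains points with MTD on either side of $x_{n+1}$. By convexity it contains a point $\xi_n$ with MTD exactly $x_{n+1}$. Call its slope $\beta_n$. Choose $\xi_n'$ with $H_{n+1}(\xi_n')\ge M_{n+1}-n^{-2}$, and let $\Delta_n=\eta_{\xi_n'}-\eta_{\xi_n}$. The slope of $\Delta_n$ is $O(N)$. Since $\eta_{\xi_n}(x_{n+1})=0$,
\[
M_{n+1}-M_n\le n^{-2}+l(\Delta_n(x_{n+1}),Y_{n+1})\le n^{-2}+C\min\{1,|\Delta_n(x_{n+1})|\}.
\]
Let $\delta=N^{-1/6}$, and call $n$ bad if $|\Delta_n(x_{n+1})|\ge\delta$. It suffices to show that there are $O(N^{5/6}\log^3N)$ bad times.

We have $H_n(\xi_n')\ge M_{n+1}-C\ge H_{n+1}(\xi_n)-C=H_n(\xi_n)-C$. So the value of $H_n$ at the midpoint of $\xi_n$ and $\xi_n'$ exceeds the average of its values at these points by at most $C\log N$. Each term of $H_n$ contributes a nonnegative amount to this excess. The contribution of patient $i$ is $l(\eta+\Delta/2)-\{l(\eta)+l(\eta+\Delta)\}/2$, with $\eta=\eta_{\xi_n}(x_i)$ and $\Delta=\Delta_n(x_i)$. It grows as $\Delta$ moves away from $0$, so it is at least $c\min(1,\Delta^2)$ when $|\eta|\le\eta_0/2$. Therefore
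\begin{equation}\label{few}
\#\{i\le n:\ \beta_n|x_i-x_{n+1}|\le\eta_0/2,\ |\Delta_n(x_i)|\ge\delta/4\}<C\delta^{-2}\log N .
\end{equation}

For each level $B=1,2,4,\dots$, divide $[0,1]$ into $\lceil2B/\eta_0\rceil$ equal cells. Assign time $n$ to the smallest level $B\ge\beta_n$, and to a cell of that level containing $x_{n+1}$. By (\ref{few}) and Lemma \ref{count}, each cell receives $O(\delta^{-2}\log^2N)$ bad times. The levels $B\le\sqrt N$ have $O(\sqrt N)$ cells in all.

For the higher levels, compare $\xi_n$ with $\xi_n/2$. Apply (\ref{tail2}) to the prior term and to patient $\tau$, and (\ref{tail3}) to the other patients. This gives
\[
-K\log n\le H_n(\xi_n)-H_n(\xi_n/2)\le C-c\beta_n+C\sum_{i\le n}e^{-c\beta_n|x_i-x_{n+1}|}.
\]
If $n$ has level $B>\sqrt N$, then $\beta_n>B/2$. For large $N$, it follows that at least $cB$ of the doses $x_1,\dots,x_N$ lie within $C(\log N)/B$ of $x_{n+1}$. Each dose is this close to only $O(\log N)$ cells of level $B$. So only $O(N(\log N)/B)$ cells of that level are used, and $O(\sqrt N\log N)$ over all levels $B>\sqrt N$.

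The number of bad times is thus $O(\sqrt N\,\delta^{-2}\log^3N)$, as required.
\end{proof}

\begin{lemma}\label{far}
$Q_n=o(n)$. For each $\varepsilon>0$ and all large $n$, $\ell_n(\beta,\gamma)\le-\sqrt n$ whenever $|\gamma-\gamma_0|\ge\varepsilon$ and $\beta\ge n^{-1/15}$. In particular, such points are not in $\Lr_n$.
\end{lemma}

\begin{proof}
Let $S_n(\gamma)=\sum_{i\le n}(Y_i-\theta)(x_i-\gamma)$. For $\beta\le\eta_0$,
\begin{equation}\label{two}
-Cn\beta^2\le\ell_n(\beta,\gamma)-(\kappa/v)\beta S_n(\gamma)\le-c\beta^2\sum_{i\le n}(x_i-\gamma)^2 .
\end{equation}
Take $\beta=n^{-1/14}$ and $1/n\le\gamma<1$. By Lemma \ref{growth}, $\ell_n\le M_n+C\log n\le Cn^{6/7}$, so $S_n(\gamma)\le Cn^{13/14}$. This bound extends to $[0,1]$ because $|S_n'|\le n$. At $\gamma=\gamma_0$, the strong law then gives $\sum_{i\le n}u_im_i=o(n)$, since $u_im_i\ge0$. By (A4), $Q_n=o(n)$.

Consequently $\sum_{i\le n}(x_i-\gamma)^2\ge n\varepsilon^2/2$ for large $n$, uniformly in $|\gamma-\gamma_0|\ge\varepsilon$. At $\beta=n^{-1/15}$, (\ref{two}) gives $\ell_n\le Cn^{181/210}-cn^{182/210}\le-\sqrt n$. The bound persists for larger $\beta$, because $\ell_n$ is concave in $\beta$ and vanishes at $\beta=0$.
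\end{proof}

\subsection{Proof of Theorem \ref{cons}}

The posterior can place the MTD far from $\gamma_0$ only if it is concentrated on nearly flat curves.

\begin{lemma}\label{flat}
Fix $\varepsilon,c_0>0$. For all large $n$, if $\Pi_n(|\gamma-\gamma_0|\ge\varepsilon)\ge c_0$, then $\beta\le n^{-1/30}$ throughout $\Lr_n$.
\end{lemma}

\begin{proof}
We may assume $[\gamma_0-2\varepsilon,\gamma_0+2\varepsilon]\subset(0,1)$. Suppose that $\xi_1\in\Lr_n$ has slope $\beta_1>n^{-1/30}$ and MTD $\gamma_1$. By Lemma \ref{far}, $|\gamma_1-\gamma_0|<\varepsilon/2$. By the same lemma and the hypothesis, there is $\gamma_2$ with $|\gamma_2-\gamma_0|\ge\varepsilon$ and
\[
Z_n^{-1}\int_0^{n^{-1/15}}e^{H_n(\beta,\gamma_2)}\,d\beta\ge c .
\]
Fix $\delta\in[n^{-1/60},\varepsilon]$ and let $\gamma_\delta=\gamma_1+\delta(\gamma_2-\gamma_1)$. For the point $\xi$ with slope $\beta\le n^{-1/15}$ and MTD $\gamma_2$, put $t=\beta(1-\delta)/(\delta\beta_1)\le n^{-1/60}$. The point $(\xi+t\xi_1)/(1+t)$ has MTD $\gamma_\delta$. Its slope is $\beta/\{\delta(1+t)\}$, whose derivative in $\beta$ is $1/\{\delta(1+t)^2\}$. By concavity, $H_n$ at this point is at least $H_n(\xi)-tK\log n\ge H_n(\xi)-1$.

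Hence $\tilde q_n(\gamma_\delta)\ge c/\delta$. Since $|\gamma_\delta-\gamma_0|\le2\varepsilon$, also $q_n(\gamma_\delta)\ge c/\delta$. Integrating over $\delta$ gives $1\ge c\log(\varepsilon n^{1/60})$, which is false for large $n$.
\end{proof}

The next lemma is a case of the theorem of Busemann \cite{Bus} and Ball \cite{Ball}. We recall their argument, since our function lives on a cone.

\begin{lemma}\label{convex}
$1/\tilde q_n$ is convex on $(0,1)$.
\end{lemma}

\begin{proof}
For $j=1,2$, let $\varphi_j(\beta)=e^{H_n(\beta,\gamma_j)}$ and $G_j=\int_0^\infty\varphi_j$. Define $\beta_j(s)$, $0<s<1$, by $\int_0^{\beta_j(s)}\varphi_j=sG_j$. Let $\beta(s)$ be the harmonic mean of $\beta_1(s)$ and $\beta_2(s)$, and put $\mu_j=\beta/(2\beta_j)$, so that $\mu_1+\mu_2=1$.

The point with slope $\beta$ and MTD $\bar\gamma=(\gamma_1+\gamma_2)/2$ is the combination, with weights $\mu_j$, of the points with slope $\beta_j$ and MTD $\gamma_j$. Also $\beta'=2\sum_j\mu_j^2G_j/\varphi_j(\beta_j)$. Concavity of $H_n$ and the inequalities between the weighted arithmetic, geometric and harmonic means give
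\[
e^{H_n(\beta,\bar\gamma)}\beta'\ge2\prod_j(\mu_jG_j)^{\mu_j}\ge\frac{2}{1/G_1+1/G_2}.
\]
Integration over $s$ gives midpoint convexity, and $\tilde q_n$ is continuous.
\end{proof}

\begin{lemma}\label{rm}
Let $x$, $x^{(y)}$ and $A_n$ be as in (\ref{step}), and let $d_n=A_n/\{w(0,x)\tilde q_n(x)\}>0$. The following hold for $y=0,1$ as $n\to\infty$.
\begin{enumerate}
\item Fix $\varepsilon>0$. Along the times at which $x$ or $x^{(y)}$ is at distance at least $\varepsilon$ from $\gamma_0$, $x^{(y)}-x\to0$.
\item Fix a compact set $J\subset(0,1)\setminus\{\gamma_0\}$. Along the times at which $x\in J$, $d_n=O(n^{-1/30})$ and $x^{(y)}-x=-d_n(y-\theta)\{1+o(1)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The predictive probabilities of $y=1$ and $y=0$ at $x$ are at least $\alpha\theta$ and $(1-\alpha)(1-\theta)$. So one observation multiplies posterior probabilities by at most a constant. In either case of part 1, it follows that $\Pi_n(|\gamma-\gamma_0|\ge\varepsilon)\ge c_0$. Since $|D|\le C\min(1,\beta)$, Lemmas \ref{region} and \ref{flat} give $A_n\le E_n|D|\le Cn^{-1/30}$. By (\ref{step}),
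\begin{equation}\label{mass}
\Bigl|\int_x^{x^{(y)}}q_n\Bigr|\le Cn^{-1/30}.
\end{equation}
Thus $x$ and $x^{(y)}$ both lie in $J_n=[\Pi_n^{-1}(\alpha/2),\Pi_n^{-1}((1+\alpha)/2)]$.

By Lemma \ref{convex}, for every $t$ we have $\tilde q_n\le\tilde q_n(t)$ on one whole side of $t$. As $q_n\le C\tilde q_n$, this gives $\tilde q_n\ge c$ on $J_n$. So $q_n\ge c\,\omega$ there, and (\ref{mass}) proves part 1.

Now let $x\in J$. The bound on $d_n$ is immediate. By part 1, the points $t$ between $x$ and $x^{(y)}$ stay in a fixed compact subset of $(0,1)\setminus\{\gamma_0\}$. By Lemmas \ref{region} and \ref{far}, slopes $\beta\ge n^{-1/15}$ contribute at most $n^Ce^{-\sqrt n}$ to $\tilde q_n(t)$, while $\tilde q_n(t)\ge c$. For smaller slopes, $D=o(1)$ and $w(\beta,t)=w(0,x)\{1+o(1)\}$. So the integrand in (\ref{step}) is $w(0,x)\tilde q_n(t)\{1+o(1)\}$, uniformly in $t$.

It remains to replace $\tilde q_n(t)$ by $\tilde q_n(x)$. Use the variable $s=\int_x^t\tilde q_n$. The image of $J_n$ contains a fixed interval $[-c_1,c_1]$, because $q_n\le C\tilde q_n$. As a function of $s$, $\log\tilde q_n$ has derivative $-(1/\tilde q_n)'(t)$, so it is concave. On $[-c_1,c_1]$ its values lie in $[-C,C\log n]$. It is therefore Lipschitz on $[-c_1/2,c_1/2]$ with constant $C\log n$. Between $x$ and $x^{(y)}$ we have $q_n\ge c\tilde q_n$, so $|s|\le Cn^{-1/30}$ by (\ref{mass}). Hence $\tilde q_n(t)/\tilde q_n(x)\to1$ uniformly, and (\ref{step}) proves part 2.
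\end{proof}

\begin{proof}[Proof of Theorem \ref{cons}]
Fix $\varepsilon>0$ with $J=[\gamma_0+\varepsilon,\gamma_0+4\varepsilon]\subset(0,1)$, and let $\delta=\inf_Jp-\theta>0$. Let $\mathcal E_n$ be the event that $x_{n+1}=x\in J$, $d_n\le n^{-1/40}$, and
\[
|x^{(y)}-x+d_n(y-\theta)|\le d_n\delta/2\qquad(y=0,1).
\]
This event is determined by the first $n$ patients. Put $R_n=(x^{(Y_{n+1})}-x)I(\mathcal E_n)$. By Lemma \ref{rm} and (A3), almost surely $R_n=(x_{n+2}-x_{n+1})I(x_{n+1}\in J)$ for all large $n$.

On $\mathcal E_n$, we have $|R_n|\le2d_n$, and the conditional mean of $R_n$ is at most $-d_n\delta/2$. Let $b_j=\delta j^{1/40}/8$. From $e^s\le1+s+s^2$ for $|s|\le1$, the process $\exp(b_j\sum_{n=j}^kR_n)$, $k\ge j$, is a supermartingale with mean at most $1$. Hence
\[
P\Bigl(\sup_{k\ge j}\sum_{n=j}^kR_n\ge\varepsilon\Bigr)\le e^{-\varepsilon b_j}.
\]
These bounds are summable, so almost surely only finitely many of these events occur.

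Since $Q_n=o(n)$, the doses fall below $\gamma_0+\varepsilon$ infinitely often. Suppose they also exceed $\gamma_0+4\varepsilon$ infinitely often. By part 1 of Lemma \ref{rm}, there are then arbitrarily late passages that start in $[\gamma_0+\varepsilon,\gamma_0+2\varepsilon]$ and stay in $J$ until they leave it at the top. The sum of $R_n$ over such a passage is at least $2\varepsilon$, a contradiction. Thus $\limsup x_n\le\gamma_0+4\varepsilon$. The same argument applies below $\gamma_0$, and $\varepsilon$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{limit}}

We now know that $u_i\to0$. Let $\beta_0=p'(\gamma_0)/\kappa$, so that $m_i=\kappa\beta_0u_i+o(|u_i|)$ and $\sigma=1/(\beta_0\sqrt\iota)$. Put
\[
U_n=\sum_{i\le n}u_i,\qquad T_n=\sum_{i\le n}|u_i|,\qquad V_n=\sum_{i\le n}(Y_i-\theta),\qquad W_n=\sum_{i\le n}u_i(Y_i-\theta).
\]
We use the linear coordinates $a=\beta(\gamma_0-\gamma)$ and $\beta$, marked by square brackets. Thus $\eta_\xi(x_i)=a+\beta u_i$.

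The strong law gives $V_n=o(n)$ and $|W_n|\le CQ_n$. If $Q_n$ is bounded, $W_n$ converges. If $Q_n\to\infty$, then $W_n=\{\kappa\beta_0+o(1)\}Q_n$ and $\sum_{i\le n}u_i^2(Y_i-\theta)=o(Q_n)$. In the latter case, (\ref{taylor}) gives
\begin{equation}\label{quad}
\ell_n[a,\beta]=\frac\kappa vaV_n+\iota\beta_0\beta Q_n-\frac\iota2(na^2+2a\beta U_n+\beta^2Q_n)+o(Q_n),
\end{equation}
uniformly for $|a|\le B\sqrt{Q_n/n}$ and $\beta\le B$, for each fixed $B$. Taking $[a,\beta]=[0,\beta_0]$ and using Lemma \ref{growth}, we find in either case that
\begin{equation}\label{Qup}
Q_n=O(n^{6/7}).
\end{equation}

Generate the responses as $Y_i=I\{O_i\le p(x_i)\}$ from independent uniform variables $O_i$. Then
\[
\zeta_n=(nv)^{-1/2}\sum_{i\le n}\{I(O_i\le\theta)-\theta\}
\]
is a standardized sum of i.i.d. Bernoulli variables. It is $O(\sqrt{\log\log n})$ by the law of the iterated logarithm. The almost sure central limit theorem \cite{BCH} states that
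\begin{equation}\label{asclt}
\frac1{\log N}\sum_{n\le N}\frac{\varphi(\zeta_n)}n\to\int\varphi\,d\Phi\qquad\text{almost surely}
\end{equation}
when $\varphi$ is a polynomial or the indicator of an interval. The martingale $V_n-\sum_{i\le n}m_i-\sqrt{nv}\,\zeta_n$ has predictable quadratic variation at most $CT_n\le C\sqrt{nQ_n}=O(n^{13/14})$. Therefore
\begin{equation}\label{V}
V_n=\sqrt{nv}\,\zeta_n+\kappa\beta_0U_n+o(\sqrt n+T_n).
\end{equation}

\begin{lemma}\label{normal}
Let $t=a\sqrt{n\iota}$ and $\zeta_n(\beta)=(V_n-\kappa\beta U_n)/\sqrt{nv}$, and fix $B$. Along the times at which $Q_n\le n^{1/10}$,
\begin{equation}\label{lan}
\ell_n[a,\beta]-\ell_n[0,\beta]=t\,\zeta_n(\beta)-t^2/2+o(1)
\end{equation}
uniformly for $\beta\le B$ and $|t|\le n^{1/10}$. The posterior law of $t-\zeta_n(\beta)$ given $\beta$ tends to $N(0,1)$, uniformly over any range of $\beta\le B$ on which $\{1+|\zeta_n(\beta)|\}/(\beta\sqrt n)\to0$ uniformly.
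\end{lemma}

\begin{proof}
By (\ref{V}), $\zeta_n(\beta)=O(n^{1/20})$ and $V_n=O(n^{11/20})$. By (\ref{taylor}),
\[
\partial_a\ell_n=(\kappa/v)V_n-\iota(na+\beta U_n)+O(|aV_n|+na^2+Q_n).
\]
Integrating from $0$ to $a=O(n^{-2/5})$ gives (\ref{lan}). By concavity in $t$, it follows that $\exp\{\ell_n[a,\beta]-\ell_n[0,\beta]-\zeta_n(\beta)^2/2\}\le Ce^{-|t-\zeta_n(\beta)|}$ for all $t$.

The prior density of $[a,\beta]$ is $\beta^{s_2-1}\tilde k(\beta,\gamma)$, where $\tilde k=g(\beta\gamma)w(\beta,\gamma)/\beta^{s_2}$. The function $\tilde k$ is continuous on $[0,B]\times[0,1]$ and positive for $0<\gamma<1$. Since $\gamma=\gamma_0-t/(\beta\sqrt{n\iota})$, dominated convergence gives the second assertion.
\end{proof}

The next two lemmas show that EWOC learns the slope without being forced to explore.

\begin{lemma}\label{explore}
$\liminf_nQ_n/\log n>0$.
\end{lemma}

\begin{proof}
Suppose that $Q_N/\log N\to0$ along a subsequence. Let $e_n=nu_{n+1}^2+T_n^2/n$. Hardy's inequality states that $\sum_{n\le N}(T_n/n)^2\le4Q_N$, so $\sum_{n<N}e_n/n\le5Q_N$. By (\ref{asclt}), the times $\sqrt N\le n<N$ with $\zeta_n\in[z_\alpha+1,z_\alpha+2]$ satisfy $\sum1/n\ge c\log N$. There is therefore a sequence of times along which
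\[
\zeta_n\in[z_\alpha+1,z_\alpha+2],\qquad e_n\to0,\qquad Q_n\le\log n .
\]
We work along this sequence. By (\ref{V}), $\zeta_n(\beta)=\zeta_n+o(1)$ uniformly for bounded $\beta$.

\emph{The posterior of $\beta$ is tight.} We claim that $\partial_\beta H_n[0,\beta]\le-c$ for all $\beta\ge B_0$ and all large $n$, for some $B_0>0$. The derivative of $\log g(\beta\gamma_0)$ is at most $-2c$ for large $\beta$, so we need $\partial_\beta\ell_n[0,\beta]\le c$. If $Q_n\to\infty$, then (\ref{quad}) and concavity show that $\ell_n[0,\beta]$ decreases for $\beta\ge2\beta_0$. If $Q_n$ is bounded, concavity shows that the patients $i>i_0$ contribute at most $(\kappa/v)(W_n-W_{i_0})$ to the derivative, and this is at most $c/2$ for large $i_0$. Each of the first $i_0$ terms is concave in $\beta$ and bounded above, so its derivative has a nonpositive limit as $\beta\to\infty$. This proves the claim.

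Let $B_1=B_0+1$ and $H^*=H_n[0,B_1]$. By the claim and (\ref{lan}), for a large fixed $R$ we have $H_n\le H^*-1$ on the three sides of the rectangle $\{|t|\le R,\ B_1\le\beta\le B_1+R\}$ other than $\beta=B_1$. By concavity,
\[
H_n\le H^*-\max(|t|,\beta-B_1)/R\qquad(\beta\ge B_1+R).
\]
On the other hand, $H_n\ge H^*-C$ for $|t|\le1$ and $B_0\le\beta\le B_1$. Hence $\Pi_n(\beta>B)\le Ce^{-B/(2R)}$ for $B\ge B_1+R$.

\emph{The posterior of $\beta\sqrt n$ tends to infinity.} For $\beta\le1/\log n$ we have $|\ell_n[0,\beta]|\le C\beta Q_n\le C$. For these $\beta$, the proof of Lemma \ref{normal} shows that the marginal posterior density of $\beta$, multiplied by $Z_n\sqrt n$, is at most $C\beta^{s_2-1}\min(1,\beta\sqrt n)$. It is at least $c\beta^{s_2-1}$ if also $\beta\ge n^{-1/2}$. So, for fixed $L$,
\[
\Pi_n(\beta\le L/\sqrt n)\le\frac{C\sqrt n\int_0^{L/\sqrt n}\beta^{s_2}\,d\beta}{\int_{1/\sqrt n}^{1/\log n}\beta^{s_2-1}\,d\beta}\le\frac{CL^{s_2+1}}{\log n}\to0 .
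\]

By Lemma \ref{normal}, the posterior law of $t-\zeta_n$ now tends to $N(0,1)$. Since $\sqrt n\,u_{n+1}\to0$,
\[
\alpha=\Pi_n(\gamma\le x_{n+1})=\Pi_n(t\ge-\beta\sqrt{n\iota}\,u_{n+1})=\Phi(\zeta_n)+o(1).
\]
This contradicts $\zeta_n\ge z_\alpha+1$.
\end{proof}

\begin{lemma}\label{slope}
$Q_n=n^{o(1)}$, and $\Pi_n(|\beta-\beta_0|>\delta)\to0$ for each $\delta>0$.
\end{lemma}

\begin{proof}
Let $\chi_n=U_n/\sqrt{nQ_n}$. The function $\psi(s)=(\sqrt s+\sqrt{1-s})/\sqrt2$ decreases on $[1/2,1]$. Put $\chi^*=\psi(2^{-0.9})<1$, and call $n$ regular if $|\chi_n|\le\chi^*$. By (\ref{Qup}), $Q_n\le2^{0.9}Q_{n/2}$ for infinitely many even $n$. The Cauchy--Schwarz inequality, applied to each half of the sum $U_n$, gives $|\chi_n|\le\psi(Q_{n/2}/Q_n)$. So there are infinitely many regular times.

Write $a=s\sqrt{Q_n/n}$, $b=\beta-\beta_0$ and $\|\xi\|=\max(|s|,|b|)$, and let $H^*=H_n[0,\beta_0]$. By Lemma \ref{explore}, $\zeta_n=o(\sqrt{Q_n})$. Then (\ref{quad}) and (\ref{V}) give
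\[
H_n-H^*=-\frac\iota2Q_n\{s^2+2\chi_nsb+b^2+o(1)\}
\]
uniformly for $\|\xi\|\le\beta_0/2$. Fix $\delta<\beta_0/2$. At large regular times, $H_n-H^*\le-c\delta^2Q_n$ when $\|\xi\|=\delta$. By concavity, for $\|\xi\|\ge\delta$,
\[
H_n-H^*\le-c\delta Q_n\|\xi\|\le-c\delta^2Q_n/2-\|\xi\| .
\]
On a smaller fixed square $\|\xi\|\le\delta'$, we have $H_n-H^*\ge-c\delta^2Q_n/4$ with the same $c$.

Now $d\beta\,d\gamma=\sqrt{Q_n/n}\,ds\,d\beta/\beta$. On $\Xi$ we have $|s|\le C\beta\sqrt n$, and so $\int_\Xi e^{-\|\xi\|}\,ds\,d\beta/\beta=O(\log n)$. By Lemma \ref{explore}, along regular times,
\begin{equation}\label{conc}
\Pi_n(\|\xi\|>\delta)\le C(\log n)\,e^{-c\delta^2Q_n/4}\to0 .
\end{equation}

Since $\gamma-\gamma_0=-a/\beta$ and $\delta$ is arbitrary, (\ref{conc}) implies $u_{n+1}=o(\sqrt{Q_n/n})$ along regular times. At a large regular time, therefore,
\[
|\chi_{n+1}|\le\sqrt{n/(n+1)}\,\{\chi^*+o(1/n)\}\le\chi^* .
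\]
By induction, all large times are regular. So (\ref{conc}) holds along the whole sequence, and $Q_{n+1}=Q_n\{1+o(1/n)\}$. The latter gives $Q_n=n^{o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
We have $\sqrt n(\gamma-\gamma_0)/\sigma=-(\beta_0/\beta)t$. By (\ref{V}),
\[
\zeta_n(\beta)=\zeta_n+O(|\beta-\beta_0|\,T_n/\sqrt n)+o(1+T_n/\sqrt n).
\]
Lemmas \ref{normal} and \ref{slope} therefore show that, almost surely, for each fixed $\nu$,
\begin{equation}\label{rep}
\sqrt n\,\{\Pi_n^{-1}(\nu)-\gamma_0\}/\sigma=z_\nu-\zeta_n+o(1+|\zeta_n|+T_n/\sqrt n).
\end{equation}
Taking $\nu=\alpha$ gives $T_{n+1}\le\{1+1/(4n)\}T_n+C(1+|\zeta_n|)/\sqrt n$ for large $n$. Iterating,
\[
T_n/\sqrt n\le C\Gamma_n,\qquad\text{where}\quad\Gamma_n=n^{-1/4}\sum_{j\le n}j^{-3/4}(1+|\zeta_j|).
\]
The variables $\Gamma_n$ and $|\zeta_n|$ have bounded expectations, so the remainder in (\ref{rep}) tends to zero in probability. This proves part 1.

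By (\ref{rep}) and the inequalities of Minkowski and Hardy, with (\ref{asclt}) applied to $\zeta_n^2$,
\[
\sqrt{Q_{N+1}}=\sigma\Bigl\{\sum_{n\le N}(z_\alpha-\zeta_n)^2/n\Bigr\}^{1/2}+o\bigl(\sqrt{\log N}+\sqrt{Q_N}\bigr).
\]
Another use of (\ref{asclt}) proves part 2.

Summing (\ref{rep}) and substituting in (\ref{V}) gives
\[
V_n/\sqrt{nv}=2z_\alpha+\zeta_n-n^{-1/2}\sum_{i\le n}\zeta_i/\sqrt i+o_P(1).
\]
The random part on the right is $(nv)^{-1/2}\sum_{j\le n}\{I(O_j\le\theta)-\theta\}(1-\sum_{i=j}^n1/i)$. Its variance tends to $\int_0^1(1+\log s)^2ds=1$, and Lindeberg's theorem proves part 3.

Finally, (\ref{rep}) shows that $I(x_{i+1}>\gamma_0)-I(\zeta_i<z_\alpha)\to0$ in $L^1$. Part 4 follows from Donsker's theorem, because the occupation time in its statement is almost surely a continuous functional of $\mathbb B$.
\end{proof}

\subsection{Proof of Theorem \ref{opt}}

For any design, the variables $\epsilon_i=\{Y_i-p(x_i)\}/[p(x_i)\{1-p(x_i)\}]^{1/2}$ are bounded martingale differences with conditional variance $1$. The likelihood ratio of $P_{n,\delta}$ to $P$ for the first $n$ patients is $\prod_{i\le n}\{1+\delta\epsilon_i/(\sigma\sqrt n)\}$. Its logarithm is
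\[
(\delta/\sigma)\zeta_n'-\delta^2/(2\sigma^2)+o_P(1),\qquad\zeta_n'=n^{-1/2}\sum_{i\le n}\epsilon_i\xrightarrow{d}N(0,1),
\]
by the martingale central limit theorem \cite[Chapter 3]{HH}.

For EWOC, $x_i\to\gamma_0$ implies $\zeta_n'-\zeta_n\to0$ in $L^2$. By (\ref{rep}) and Le Cam's third lemma, $\sqrt n(x_{n+1}-\gamma_{n,\delta})\xrightarrow{d}N(\sigma z_\alpha,\sigma^2)$ under $P_{n,\delta}$. So EWOC is asymptotically feasible. The equality in the theorem follows from part 1 of Theorem \ref{limit}.

Now let $\{x_n'\}$ be asymptotically feasible, and take $\delta>t$. The event $\{x'_{n+1}\le\gamma_{n,\delta}\}$ has $P_{n,\delta}$-probability at least $1-\alpha-o(1)$. By the Neyman--Pearson lemma, its $P$-probability is at least $\Phi(-z_\alpha-\delta/\sigma)-o(1)$. For large $n$ this event implies $\sqrt n(\gamma_0-x'_{n+1})>t$. Letting $\delta\downarrow t$ completes the proof. \qed

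\end{document}
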